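\documentclass[12pt]{amsart}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Rel}{\mathcal{R}}
\newcommand{\LO}{\mathrm{LO}}
\newcommand{\CO}{\mathrm{CO}}
\newcommand{\rot}{\mathrm{rot}}
\newcommand{\trot}{\widetilde{\mathrm{rot}}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\eu}{\mathrm{eu}}

\title[Hyperbolic groups with prescribed actions]{Hyperbolic groups with prescribed actions on the line and the circle}
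\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every finitely presented group that acts nontrivially on the line is a quotient of a left-orderable hyperbolic group having exactly the same actions on the line and on the circle, up to semiconjugacy. For actions on the circle alone, every finitely presented group is allowed. In particular, there is a left-orderable hyperbolic group all of whose circular orderings are left-orderings, and there are hyperbolic left-orderable monsters. We also describe the closure of the genuine circular orderings of any finitely presented group, which was asked for by Baik and Samperton. As a consequence we settle a question of Ba and Clay: the left-orderings of a monster form an open set of circular orderings if the monster is finitely presented, but not in general.
\end{abstract}

\maketitle

\section{Introduction}

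A countable group has a \textit{left-ordering} exactly when it acts faithfully on the line, and a \textit{circular ordering} exactly when it acts faithfully on the circle. Here and below, actions on $\R$ and $S^1$ are by orientation-preserving homeomorphisms. The orderings of a group $G$ form compact spaces $\LO(G)\subset \CO(G)$. Ba and Clay \cite{BC} showed that semiconjugacy divides $\CO(G)$ into compact classes, each finite or uncountable, and that $\LO(G)$ is one of them. The orderings in the other classes are called \textit{genuine}, and they form the set $\CO_g(G)$. This paper is about which classes a group can have.

The hard part of this problem is to exclude actions of a group that is known to act. The basic test case, raised in \cite[Question 3.5.11]{DNR} and \cite[Question 4]{Na}, is the existence of \textit{left-orderable monsters}. These are the nontrivial, finitely generated left-orderable groups that fix a point in every action on $\R$ commuting with the integer translations. Equivalently, all of their fixed-point-free actions on $\R$ are of type III in the trichotomy of \cite{DNR}. Monsters were found by Matte Bon and Triestino \cite{MT} and by Hyde, Lodha, Navas and Rivas \cite{HLNR}, and those of \cite{MT} even fix a point in every action on $S^1$. These groups are simple and not finitely presented. Fournier-Facio, Lodha and Zaremsky \cite{FLZ} later gave finitely presented monsters, which act minimally on the circle. All of these groups contain Thompson's group $F$, and their actions are controlled by means of large centralizers.

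Torsion-free hyperbolic groups have no large centralizers. Nevertheless, we show that they can reproduce exactly the one-dimensional dynamics of finitely presented groups.

\begin{theorem}\label{main1}
Let $Q$ be a finitely generated group that acts nontrivially on $\R$. There is a short exact sequence
\[1\rightarrow K\rightarrow G\rightarrow Q\rightarrow 1\]
with the following properties.
\begin{enumerate}
\item The group $G$ is left-orderable and nonabelian, and $K$ is finitely generated.
\item In every action of $G$ on $\R$ or on $S^1$, the subgroup $K$ has a fixed point. Hence $G$ and $Q$ have the same actions on $\R$ and on $S^1$, up to semiconjugacy.
\item If $Q$ is finitely presented, then $G$ is hyperbolic. It is an amalgam of two finitely generated free groups over a finitely generated malnormal subgroup.
\end{enumerate}
\end{theorem}

The hypothesis that $Q$ acts on $\R$ is necessary, because $G$ acts on $\R$ without a fixed point. It can be dropped if one only asks about the circle. Let $\X(Q)$ be the space of semiconjugacy classes of actions of $Q$ on $S^1$.

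\begin{theorem}\label{main2}
For every finitely generated group $Q$, the conclusions of Theorem \ref{main1} hold with \textup{(2)} restricted to actions on $S^1$. In particular, if $Q$ is finitely presented, then $\X(Q)$ is homeomorphic to the space of semiconjugacy classes of circular orderings of a left-orderable hyperbolic group.
\end{theorem}

\begin{corollary}\label{examples}
Each of the following properties holds for some non-elementary, left-orderable hyperbolic group $G$.
\begin{enumerate}
\item $\CO(G)=\LO(G)$. Every action of $G$ on $S^1$ has a fixed point, and every action on $S^1$ by $C^1$ diffeomorphisms is trivial.
\item $G$ is a monster and $\CO(G)$ has exactly $n$ semiconjugacy classes, for any given $n\geq 1$.
\item $G$ acts minimally on $S^1$, and contains an element whose rotation number is irrational in every action of $G$ on $S^1$ without a fixed point.
\item Every action of $G$ on $\R$ without a fixed point is semiconjugate to an action by translations.
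\end{enumerate}
\end{corollary}

These groups have finite $2$-dimensional classifying spaces. Their edge groups are quasiconvex \cite{KM}, so they are virtually special, and hence linear over $\Z$, by \cite{Wi2}. To our knowledge, no monster that is hyperbolic, linear, residually finite or of finite cohomological dimension was known before.

Theorems \ref{main1} and \ref{main2} are versions of the construction of Rips \cite{Ri}. The closest earlier result is due to Steenbock \cite{St}, who made the middle group of that construction left-orderable, using a splitting over free groups as in \cite{Wi1}. The new feature here is conclusion (2). The difficulty is that relations which exclude actions tend to exclude orderings as well. Our relations force $K$ to fix a point, because every choice of signs for four generators of $K$ leads to a contradiction. To order $G$, however, it is enough to order the kernel of a map to a left-orderable group $P$. For that purpose we may choose the signs independently over different points of $P$, and the contradiction disappears.

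Our last result concerns the position of $\LO(G)$ in $\CO(G)$. Baik and Samperton \cite{BS} asked for the closure of $\CO_g(G)$. Ba and Clay proved that if this closure misses $\LO(G)$, for a nontrivial finitely generated left-orderable group $G$, then $G$ is a monster. They asked whether a monster can have genuine circular orderings and, if so, whether their closure must miss $\LO(G)$ \cite[Section 6]{BC}. The groups of \cite{FLZ} answer the first part, as does Corollary \ref{examples}(2). Call a left-ordering $<$ of $G$ \textit{periodic} if there are a fixed-point-free action on $\R$ commuting with the integer translations, and a point $x$, such that $g<h$ implies $g(x)\leq h(x)$.

\begin{theorem}\label{main3}
\leavevmode
\begin{enumerate}
\item If $G$ is finitely presented, then $\overline{\CO_g(G)}\cap\LO(G)$ is the closure of the set of periodic left-orderings. In particular, it is empty when $G$ is a monster.
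\item There is a monster $G$ for which $\overline{\CO_g(G)}\cap\LO(G)\neq\emptyset$.
\end{enumerate}
\end{theorem}

\subsection{Organization}
Section \ref{background} collects the results that we quote. In Section \ref{amalgams} we describe a large supply of relations that preserve left-orderability and hyperbolicity. In Section \ref{forcing} we show that finitely many of them force fixed points. Theorems \ref{main1} and \ref{main2} and Corollary \ref{examples} are proved in Section \ref{proofs}, and Theorem \ref{main3} in Section \ref{genuine}.

\section{Background and notation}\label{background}

We write $[x,y]=xyx^{-1}y^{-1}$. A fixed point of a group is a point fixed by all of its elements.

A subgroup $C\leq G$ is \textit{malnormal} if $C\cap gCg^{-1}$ is trivial for all $g\notin C$. An amalgam of two finitely generated free groups over a finitely generated malnormal subgroup is hyperbolic \cite{BF,KM}.

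A subgroup $C\leq G$ is \textit{relatively convex} if $G/C$ has a $G$-invariant total order. Point stabilizers of order-preserving actions are relatively convex, and relative convexity is transitive. A group with a left-orderable, relatively convex subgroup is left-orderable.

\begin{theorem}[Antol\'in, Dicks and \v{S}uni\'c \cite{ADS}]\label{ads}
Free factors of a left-orderable group are relatively convex. If every edge group of a graph of groups is relatively convex in its vertex groups, then every vertex group is relatively convex in the fundamental group.
\end{theorem}

Suppose that $G$ acts on $S^1=\R/\Z$. We write $\rot(g)$ for the rotation number of $g$, $\trot(\widetilde g)$ for the translation number of a lift, and
\[\tau(g,h)=\trot(\widetilde g\widetilde h)-\trot(\widetilde g)-\trot(\widetilde h).\]
The pair $(\rot,\tau)$ is a complete invariant of semiconjugacy \cite{Mat}. We use it to topologize $\X(G)$ as a subspace of $(\R/\Z)^G\times\R^{G\times G}$. The \textit{trivial class}, on which both functions vanish, consists of the actions with a fixed point.

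For countable $G$, dynamical realization gives a continuous map $\CO(G)\to\X(G)$. Its fibres are the semiconjugacy classes of circular orderings, and the fibre over the trivial class is $\LO(G)$ \cite[Section 4]{BC}.

\begin{construction}\label{lex}
Let $G$ be countable. Given an action on $S^1$, a point $x$ and a left-ordering of its stabilizer, arrange the elements $g\in G$ according to the cyclic order of the points $g(x)$. When $g(x)=h(x)$, put $g$ before $h$ if $g^{-1}h$ is positive. This defines a circular ordering whose class in $\X(G)$ is that of the given action.
\end{construction}

If $G$ is countable and left-orderable, the map $\CO(G)\to\X(G)$ is therefore onto. By compactness it identifies $\X(G)$ with the space of semiconjugacy classes of circular orderings.

We need the following classical dichotomy; see \cite{Mar} and \cite[Sections 5 and 6]{Gh2}.

\begin{theorem}\label{dichotomy}
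Let a group $D$ act on $S^1$.
\begin{enumerate}
\item If $D$ preserves a probability measure $\mu$, then $\trot$ is a homomorphism on the group of lifts of elements of $D$, and the elements of rotation number zero fix the support of $\mu$ pointwise.
\item Otherwise $D$ has a unique minimal closed invariant set $\Lambda$, which is infinite. There is an open interval $I$ meeting $\Lambda$ such that, for every open set $J$ meeting $\Lambda$, some element of $D$ maps $I$ into $J$.
\end{enumerate}
\end{theorem}

Let $\Omega$ be $\R$ or $S^1$. We call a normal subgroup $K$ of $G$ \textit{invisible on $\Omega$} if it has a fixed point in every action of $G$ on $\Omega$.

\begin{lemma}\label{invisible}
\leavevmode
\begin{enumerate}
\item A group that acts on $\Omega$ with a fixed point has a fixed point in every nonempty closed invariant set. In particular, two commuting homeomorphisms with fixed points have a common one.
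\item If $K$ is invisible on $\Omega$, then every action of $G$ on $\Omega$ agrees with an action of $G/K$ on a nonempty closed invariant set, and so is semiconjugate to it. If $\Omega=S^1$, then $\X(G/K)\to\X(G)$ is a homeomorphism.
\item If $K$ is invisible in $G$ and $K'/K$ is invisible in $G/K$, then $K'$ is invisible in $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
A fixed point outside a closed invariant set lies in an invariant complementary interval, whose endpoints are fixed. This proves (1). For (2), the set $\Fix(K)$ is nonempty, closed and $G$-invariant, and $G/K$ acts on it. Extend this action affinely over the bounded complementary intervals, and by the identity over unbounded ones. For (3), apply (1) to the action of $K'/K$ just constructed and to the set $\Fix(K)$.
\end{proof}

\section{Left-orderable amalgams of free groups}\label{amalgams}

In this section and the next, $Q=E/R$, where $E$ is free on a finite set $X$. We fix a nontrivial left-orderable quotient $P$ of $Q$, with quotient map $\pi:E\to P$. We also fix a nonempty finite set $W\subset E$ with $\pi(a)\neq 1$ for all $a\in W$.

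\subsection{Heights and patterns}

\begin{construction}\label{heights}
Let $S=\{s_a,s'_a\mid a\in W\}$ and $t$ be new letters, and put
\[B=E*F(S),\qquad H=B*\langle t\rangle .\]
Extend the maps $E\to Q$ and $\pi$ to $H$ by killing the new letters. Let $N$ be the kernel of $B\to Q$, and let $H_0$ be the kernel of $\pi:H\to P$.

For $a\in W$ the element $\pi(a)$ has infinite order, so we can choose $\epsilon_a:P\to\{\pm1\}$ with $\epsilon_a(p\pi(a))=-\epsilon_a(p)$ for all $p$. Let $B$ act on the right on $P\times\R$ by
\[(p,h)\cdot x=(p\pi(x),h)\quad(x\in X),\qquad (p,h)\cdot s_a=(p,h)\cdot s'_a=(p,h+\epsilon_a(p)).\]
We say that $(p,h)$ lies \textit{over} $p$, at \textit{height} $h$. Each $w\in N$ acts by $(p,h)\mapsto(p,h+\delta_w(p))$ for a bounded function $\delta_w:P\to\Z$, and $w\mapsto\delta_w$ is a homomorphism.
\end{construction}

Call a pair $(f,g)$ of elements of $N$ a \textit{ladder} if $\delta_f=-\delta_g$, this function vanishes nowhere, and no nontrivial power of $f$ is conjugate in $H$ to a power of $g$. The basic examples come from
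\[f_a=[s_a,a],\qquad g_a=[s'_a,a],\]
for which $\delta_{f_a}=\delta_{g_a}=2\epsilon_a$ and $\delta_{ag_aa^{-1}}=-2\epsilon_a$. Killing $s_a'$ kills $g_a$ but no nontrivial power of $f_a$. Hence $(f_a^\sigma,g_a^{-\sigma})$ and $(f_a^\sigma,ag_a^\sigma a^{-1})$ are ladders for $\sigma=\pm1$. For signs $\sigma,\sigma'$ and $m\geq1$, set
\[u_a^{\sigma\sigma'}(m)=\begin{cases} f_a^{\sigma m}\,g_a^{\sigma'm}&\text{if }\sigma\neq\sigma',\\ f_a^{\sigma m}\,a\,g_a^{\sigma'm}a^{-1}&\text{if }\sigma=\sigma'.\end{cases}\]
These elements lie in $[B,N]$.

\begin{definition}
A \textit{pattern} is a sequence $u=(u(m))_{m\geq1}$ in $H$ of one of the following two kinds:
\begin{enumerate}
\item $u(m)=t^e\,u_a^{\sigma\sigma'}(m)$, where $e\in\{0,1\}$;
\item $u(m)=b_1f^mb_2\,t\,b_3g^mb_4$, where $(f,g)$ is a ladder and $b_1,\dots,b_4\in N$.
\end{enumerate}
\end{definition}

There are countably many patterns. The following exercise with Stallings graphs will provide malnormality.

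\begin{lemma}\label{malnormal}
Let $C\leq H$ be finitely generated and malnormal, and let $b,c,d\in H$. Let $f,g\in H$ be nontrivial. Suppose that no nontrivial power of $f$ or $g$ is conjugate into $C$, and that no nontrivial power of $f$ is conjugate to a power of $g$. Then $\langle C,bf^mcg^md\rangle$ is malnormal for all large $m$.
\end{lemma}
\begin{proof}
After changing $b,c,d$, we may assume that $f$ and $g$ are cyclically reduced. Call a subword of a positive power of $f$ an $f$-word, and define $f^{-1}$-, $g$- and $g^{-1}$-words likewise. No two of $f,f^{-1},g,g^{-1}$ have conjugate positive powers, so a word of two of these four sorts has bounded length. A path in the Stallings graph $\Gamma$ of $C$ whose label is of one of the four sorts also has bounded length.

For large $m$, the reduced form of $bf^mcg^md$ is therefore $b'f^{m-k}c'g^{m-k}d'$, with $k,b',c',d'$ independent of $m$. When a loop with this label is attached to $\Gamma$, only bounded initial and terminal segments are folded. After increasing $k$, the folded graph $\Gamma_m$ consists of a fixed graph $\Gamma'$, which is $\Gamma$ with finite trees attached, and an oriented arc $I$ labelled $f^{m-k}c'g^{m-k}$ with its ends on $\Gamma'$. Let $I_f$ and $I_g$ be the subarcs labelled $f^{m-k}$ and $g^{m-k}$.

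We claim that for $n$ large and $m$ much larger, the word $\mu=f^nc'g^n$ labels only one path in $\Gamma_m$. All bounds below are independent of $n$ and $m$. A path labelled by an $f$-word spends a bounded time on each visit to $\Gamma'$ or to $I_g$, and a bounded time running backwards along $I_f$. So, after a bounded initial segment, a path labelled $f^n$ runs forwards along $I$, and it ends in $I_f$ or a bounded distance beyond it. Symmetrically, a path labelled $g^n$ starts in $I_g$ or a bounded distance before it, and runs forwards along $I$ except for a bounded terminal segment. A path labelled $\mu$ thus reads its middle factor $c'$ at a bounded distance $\nu$ from the middle segment of $I$. If $\nu\neq0$, then a long central subword of $\mu$ has period $\nu$. This produces a long word that is both an $f$-word and a $g$-word, which is impossible. The claim follows.

If the new subgroup is not malnormal, some nontrivial cyclically reduced word $w$ labels closed paths at two distinct vertices of $\Gamma_m$. If either path enters $I$, then $w^2$ contains $\mu^{\pm1}$. By the claim the two paths labelled $w^2$ agree at some time, and hence at all times, a contradiction. So both paths lie in $\Gamma'$, and therefore in $\Gamma$. This contradicts the malnormality of $C$.
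\end{proof}

\subsection{Relative convexity}

\begin{proposition}\label{convex}
Let $u_1,u_2,\dots$ be patterns. Choose integers $m_1,m_2,\dots$ in turn, each sufficiently large, and put $U_j=u_j(m_j)$. Then for every set $\mathcal J$ of indices, the subgroup $C_{\mathcal J}=\langle E,\,U_j\ (j\in\mathcal J)\rangle$ has the following properties.
\begin{enumerate}
\item It is freely generated by $X$ and the $U_j$, $j\in\mathcal J$.
\item $C_{\mathcal J}\cap H_0$ is relatively convex in $H_0$.
\item It is malnormal in $H$.
\end{enumerate}
\end{proposition}
\begin{proof}
We will extend the action of Construction \ref{heights} to $H$ by setting $(p,h)\cdot t=(p,\phi_p(h))$, where each $\phi_p$ is an increasing homeomorphism of $\R$ fixing $0$. Let $\mathcal G$ be the Schreier graph of the extended action. Spell $U_j$ by concatenating fixed words for the factors in its definition, without cancelling, and let $\gamma_{j,p}$ be the path in $\mathcal G$ with this label that starts at $(p,0)$. We will arrange the following for all $j$ and $p$.
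\begin{itemize}
\item[(a)] The path $\gamma_{j,p}$ ends at $(p,0)$.
\item[(b)] There is an edge $e_{j,p}$, labelled in $S\cup\{t\}$, that $\gamma_{j,p}$ crosses exactly once and that no other path $\gamma_{i,q}$ with $i\leq j$ crosses.
\end{itemize}

Start with $\phi_p=\mathrm{id}$ for all $p$. Suppose that (a) and (b) hold for indices less than $j$. Suppose also that, for some $L\geq j$, the paths constructed so far stay at heights in $(-L,L)$, and every $\phi_p$ is the identity outside $(-L,L)$. Write $m=m_j$.

\noindent\textbf{Case 1.} $U_j=t^eu_a^{\sigma\sigma'}(m)$. Then (a) holds, since $\phi_p(0)=0$. Along the $s_a$-edges of $\gamma_{j,p}$ the height moves monotonically from $0$ to $2m\sigma\epsilon_a(p)$, and these edges lie alternately over $p$ and $p\pi(a)$. Let $e_{j,p}$ be the last of them over $p$. If $2m-2>L$, the earlier paths miss it. The only other path $\gamma_{j,q}$ with $s_a$-edges over $p$ has $q=p\pi(a)^{-1}$, and its heights have the opposite sign. So (b) holds.

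\noindent\textbf{Case 2.} $U_j=b_1f^mb_2tb_3g^mb_4$. Let $e_{j,p}$ be the only $t$-edge of $\gamma_{j,p}$. It starts at $(p,h_p)$, and (a) says that $\phi_p(h_p)=h'_p$, where
\[h_p=m\delta_f(p)+\delta_{b_1b_2}(p),\qquad h'_p=m\delta_f(p)-\delta_{b_3b_4}(p).\]
The functions $\delta$ are bounded and $|\delta_f|\geq1$. So for large $m$ and all $p$, the numbers $h_p$ and $h'_p$ lie in the same component of $\R\setminus[-L,L]$, and they are bounded independently of $p$. We may therefore change $\phi_p$ outside $[-L,L]$, on a set bounded independently of $p$, so that $\phi_p(h_p)=h'_p$. The earlier paths are unchanged and miss $e_{j,p}$. The $t$-edge of $\gamma_{j,q}$ lies over $q$, so (b) holds.

In both cases the inductive hypothesis holds again with a larger $L$. The maps $\phi_p$ stabilize on bounded sets, so in the limit we obtain an action satisfying (a) and (b) for all $j$.

By (b), the path $\gamma_{j,p}$ crosses $e_{j,p}$ once, and every other edge $e_{i,q}$ that it crosses has $i<j$. Solving for the edges $e_{j,p}$ by induction on $j$, we see that the paths $\gamma_{j,p}$, together with all edges other than the $e_{j,p}$, form a free basis of the fundamental groupoid of $\mathcal G$. Consider the part of this basis formed by the $X$-edges at height $0$ and the loops $\gamma_{j,p}$ with $j\in\mathcal J$. It is a connected graph, namely the $P$-cover of the rose on the symbols $X\cup\{U_j\}_{j\in\mathcal J}$. Hence the kernel of the map from the free group on these symbols to $P$ embeds as a free factor of $\pi_1(\mathcal G,(1,0))$, which is the stabilizer of $(1,0)$ in $H$.

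Any relation among $X$ and the $U_j$ would lie in this kernel, so (1) holds, and $C_{\mathcal J}\cap H_0$ is a free factor of the stabilizer. The stabilizer is relatively convex in $H_0$, because $H_0$ preserves the line $\{1\}\times\R$ and its order. Theorem \ref{ads} now gives (2).

For (3), we also require at step $j$ that $C_j=\langle E,U_1,\dots,U_j\rangle$ be malnormal. The free factor $C_0=E$ is malnormal. Let $(f,g)$ be the ladder in $u_j$. Nontrivial powers of $f$ and $g$ lie in $H_0$ and fix no point of $P\times\R$, whereas $C_{j-1}\cap H_0$ fixes $(1,0)$. So these powers are not conjugate into $C_{j-1}$, and Lemma \ref{malnormal} applies for large $m_j$. The union of the $C_j$ is then malnormal, and so is its free factor $C_{\mathcal J}$.
\end{proof}

Let $w\mapsto\overline w$ be an isomorphism from $H$ to a second copy $\overline H$, and identify the two copies of $E$. The group
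\[\F=H*_E\overline H\]
is free on $X\cup S\cup\overline S\cup\{t,\overline t\}$. It maps onto $Q$ by killing the letters outside $X$.

\begin{theorem}\label{amalgam}
Let $(u_j,v_j)_{j\geq1}$ be a sequence of pairs of patterns. There are positive integers $m_j$ such that, for all elements $y_j\in R$ and every set $\mathcal J$ of indices, the group
\[G=\F\big/\big\langle\!\big\langle\, y_j\,u_j(m_j)\,\overline{v_j(m_j)}^{\,-1}\ \big|\ j\in\mathcal J\,\big\rangle\!\big\rangle\]
is left-orderable and contains $H$. If $\mathcal J$ is finite, then $G$ is an amalgam of $H$ and $\overline H$ over a finitely generated malnormal subgroup, and so is hyperbolic.
\end{theorem}
\begin{proof}
Choose the $m_j$ so that Proposition \ref{convex} applies to both $(u_j)$ and $(v_j)$. Since $y_j\in E$, the set $X$ together with the elements $y_ju_j(m_j)$ is again a basis of $C=C_{\mathcal J}$. Thus $G=H*_C\overline H$, and $C$ is malnormal on both sides.

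All relators die in $Q$, so $G$ maps onto $P$. The kernel $G_0$ acts on the Bass--Serre tree. Its vertex stabilizers are conjugates of the free groups $H_0$ and $\overline{H_0}$, and by Proposition \ref{convex}(2) each edge stabilizer is relatively convex in the adjacent vertex stabilizers. By Theorem \ref{ads}, $H_0$ is relatively convex in $G_0$. Hence $G_0$ is left-orderable, and so is its extension $G$ by $P$.
\end{proof}

Note that the elements $y_j$ may be chosen after the exponents $m_j$.

\section{Forcing fixed points}\label{forcing}

\subsection{Witness sets}

We now choose $W$ so that it records a failure of bi-orderability.

\begin{definition}
The set $W$ is a \textit{witness set} if, for every function $\eta:W\to\{\pm1\}$, some nonempty product of conjugates in $E$ of the elements $a^{\eta(a)}$, $a\in W$, lies in $[E,R]$.
\end{definition}

For the line it would be enough to have these products in $R$. The smaller group $[E,R]$ is needed for the circle.

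\begin{lemma}\label{witness}
A witness set exists in each of the following cases.
\begin{enumerate}
\item Some element of $Q$ with nontrivial image in $P$ is conjugate to its inverse.
\item The abelianization of $Q$ is finite.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\widehat Q=E/[E,R]$, a central extension of $Q$.

In case (1), choose $b,x\in E$ with $\pi(b)\neq1$ and $r=xbx^{-1}b\in R$. Let $a=rb^{-2}$. Then $\pi(a)\neq1$, and in $\widehat Q$ we have $xax^{-1}=r(rb^{-1})^{-2}=a^{-1}$. So $\{a\}$ is a witness set.

In case (2), we may replace $R$ by the normal closure of finitely many relators that already make the abelianization finite. Then $R/[E,R]$ and $[Q,Q]$ are finitely generated, and hence so is $D=[\widehat Q,\widehat Q]$. Let $D_1$ be the kernel of $D\to P$. It is a proper subgroup, because $P$ is infinite with finite abelianization.

Suppose that there is no witness set. By compactness of $\{\pm1\}^{D\setminus D_1}$, there is a subsemigroup $\Pi\subset D\setminus\{1\}$, invariant under conjugation by $\widehat Q$, with $D\setminus D_1\subset\Pi\cup\Pi^{-1}$. Let $D_0$ be generated by the symmetric set $\Delta=D\setminus(\Pi\cup\Pi^{-1})$. It is normal in $\widehat Q$ and contained in $D_1$.

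If $g\in\Pi\setminus D_0$ and $d\in\Delta$, then $gd\notin D_0$, so $gd\in\Pi\cup\Pi^{-1}$. We cannot have $gd\in\Pi^{-1}$, for then $d=g^{-1}(gd)\in\Pi^{-1}$. Thus $\Pi\setminus D_0$ is a union of cosets of $D_0$. It is closed under products, since $gh\in D_0$ with $g,h\in\Pi\setminus D_0$ would give $g^{-1}\in hD_0\subset\Pi$. So it defines a $\widehat Q$-invariant bi-ordering of the nontrivial, finitely generated group $D/D_0$.

Divide by the largest proper convex subgroup and apply H\"older's theorem. We obtain a nonzero homomorphism $\theta:D\to\R$ and a homomorphism $\lambda:\widehat Q\to\R_{>0}$ with $\theta(gdg^{-1})=\lambda(g)\theta(d)$. Since $\lambda$ factors through $Q$, it is trivial. Then $(g,h)\mapsto\theta([g,h])$ is a homomorphism in each variable and factors through $Q\times Q$, so it vanishes. Hence $\theta=0$, a contradiction.
\end{proof}

For the rest of this section, $W$ is a witness set.

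\begin{construction}\label{relators}
For each $\eta:W\to\{\pm1\}$, conjugate the product in the definition so that it has the form $a^{\eta(a)}z\in[E,R]$. Here $a=a_\eta\in W$, and $z=z_\eta$ is a product of conjugates of the elements $b^{\eta(b)}$, $b\in W$. Then $a^{\eta(a)n}z^n\in[E,R]$ for all $n$.

List all ordered pairs of patterns, and add one further entry $(u_a^{+-},u_a^{+-})$, with $a=a_\eta$, for each $\eta$. Theorem \ref{amalgam} assigns an exponent $m$ to each entry. Define
\[r(u,v)=u(m)\,\overline{v(m)}^{\,-1},\qquad r(\eta)=a^{\eta(a)n}z^n\,u_a^{+-}(m)\,\overline{u_a^{+-}(m)}^{\,-1}\quad\text{with } n=32m+1.\]
Let $\Rel$ be the set of all these elements of $\F$. Theorem \ref{amalgam} applies to every subset of $\Rel$.

Let $\Rel_1\subset\Rel$ be the finite set consisting of all $r(\eta)$ and all $r(u_a^{\sigma_1\sigma_2},u_a^{\sigma_3\sigma_4})$, where $a\in W$ and $\sigma_i=\pm1$. Finally, put
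\[K_a=\langle f_a,g_a,\overline{g_a},\overline{f_a}\rangle\leq\F.\]
\end{construction}

\subsection{Actions on the line}

Imposing one relation for each choice of signs is the standard way to destroy left-orderability; see for instance \cite[Section 3]{St}. We use a relative form of this argument.

\begin{proposition}\label{line}
If $\F$ acts on $\R$ and the elements of $\Rel_1$ act trivially, then $K_a$ has a fixed point for some $a\in W$.
\end{proposition}
\begin{proof}
Fix $a\in W$ and write $(\ell_1,\ell_2,\ell_3,\ell_4)=(f_a,g_a,\overline{g_a},\overline{f_a})$. For every $\sigma\in\{\pm1\}^4$, the set $\Rel_1$ provides a relation
\begin{equation}\label{signs}
k_1k_2k_3k_4=1,\qquad k_i=a^{e_i}\ell_i^{\sigma_im}a^{-e_i},
\end{equation}
where $m\geq1$ and $e_i\in\{0,1\}$ depend on $\sigma$.

Suppose that $a$ fixes a point $x$. Choose $\sigma$ with $\ell_i^{\sigma_i}(x)\geq x$ for all $i$. Then $k_i(x)\geq x$, with equality only if $\ell_i(x)=x$. By \eqref{signs} equality holds for every $i$, so $K_a$ fixes $x$.

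It remains to rule out the possibility that no element of $W$ has a fixed point. In that case, choose $\eta$ so that every $b^{\eta(b)}$ moves all points to the right, and take $a=a_\eta$. Conjugate the action so that $a^{\eta(a)}$ is $x\mapsto x+1$.

We claim that each $\ell_i$ moves every point by at most $8$. Given $x$, put $x_i=x+2(i-1)$ and choose $\sigma$ with $\ell_i^{\sigma_i}(x_i)\geq x_i$. Then
\[k_i(x_i+1)\geq\ell_i^{\sigma_i}(x_i)-1\geq x_i-1 .\]
Since $x_i-1=x_{i-1}+1$, relation \eqref{signs} gives
\[x+7=k_1k_2k_3k_4(x_4+1)\geq k_1(x_1+1)\geq\ell_1^{\sigma_1}(x)-1.\]
Also $\ell_1^{-\sigma_1}(x)\leq x$. So $\ell_1^{\pm1}(x)\leq x+8$ for all $x$, which is the claim for $i=1$. The other cases follow by permuting \eqref{signs} cyclically.

The element $z_\eta$ moves no point to the left. Hence $r(\eta)$ moves every point to the right by at least $n-32m=1$, a contradiction.
\end{proof}

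\subsection{Actions on the circle}

An action of the free group $\F$ on $S^1$ lifts to an action on $\R$, and the lifts of elements of $[\F,\F]$ do not depend on any choices. If $r\in[\F,\F]$ acts trivially on $S^1$, its lift is the translation by an integer $\eu(r)$. Every $r\in\Rel_1$ has the form
\begin{equation}\label{form}
r=w_1\overline{w_2}^{\,-1},\qquad w_1,w_2\in[B,N].
\end{equation}
To apply Proposition \ref{line} we need $\eu(r)=0$ for these elements. The remaining relators will ensure this.

\begin{lemma}\label{steer}
Suppose that $H$ acts on $S^1$ and that $N$ preserves no probability measure. There is an infinite set $\Lambda\subset S^1$ with the following property. For every $x\in S^1$ and every open set $J$ meeting $\Lambda$, some pattern $u$ satisfies $u(m)(x)\in J$ for all $m\geq1$.
\end{lemma}
\begin{proof}
Let $D=[N,N]$. Since $N/D$ is abelian, $D$ preserves no probability measure either, by the Markov--Kakutani theorem. Take $\Lambda$ and $I$ from Theorem \ref{dichotomy}(2). The set $\Lambda$ is invariant under $N$ and lies in the closure of every $D$-orbit.

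Fix $a\in W$, and choose $d,d'\in D$ such that $f=s_ad$ and $g=(s'_a)^{-1}d'$ both map $I$ into $I$. We have $\delta_f=\epsilon_a=-\delta_g$. The exponent sum of $s_a$ is $1$ in $f$ and $0$ in $g$, so $(f,g)$ is a ladder. Fix $y\in\Lambda$, and choose $b_4,b_2,b_3,b_1\in D$ in this order so that
\[b_4(x)\in I,\qquad b_2t(y)\in I,\qquad b_3(I)\subset(b_2t)^{-1}(I),\qquad b_1(I)\subset J.\]
The third choice is possible because $(b_2t)^{-1}(I)$ is a neighbourhood of $y$. The pattern $b_1f^mb_2tb_3g^mb_4$ has the required property.
\end{proof}

\begin{lemma}\label{limit}
If $\F$ acts on $S^1$ and all elements of $\Rel$ act trivially, then $\eu(r)=0$ for every $r\in\Rel_1$.
\end{lemma}
\begin{proof}
Lift the action to $\R$. If $N$ preserves a probability measure, then $\trot$ is a homomorphism on $N$. It is invariant under conjugation by $B$, so it vanishes on $[B,N]$, and $[B,N]$ fixes the support of the measure pointwise. The same applies to $\overline N$. If both groups preserve probability measures, then \eqref{form} gives $\eu(r)=\trot(w_1)-\trot(\overline{w_2})=0$.

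Suppose instead that one of them, say $N$, preserves no probability measure. We find a point $x$ and patterns $u,v$ with $u(m)(x)\neq\overline{v(m)}(x)$ for all $m$. This is a contradiction, since $r(u,v)$ acts trivially.

If $\overline N$ preserves a probability measure, take $x$ in its support and $v=u_a^{+-}$ for some $a\in W$. Then $\overline{v(m)}$ fixes $x$, and we obtain $u$ from Lemma \ref{steer} with $x\notin J$. Otherwise take any $x$, and apply Lemma \ref{steer} to both $H$ and $\overline H$ with disjoint open sets.
\end{proof}

\begin{proposition}\label{circle}
There is a finite set $\Rel_2$, with $\Rel_1\subset\Rel_2\subset\Rel$, such that the following holds. If $\F$ acts on $S^1$ and the elements of $\Rel_2$ act trivially, then $K_a$ has a fixed point for some $a\in W$.
\end{proposition}
\begin{proof}
It suffices to find $\Rel_2$ such that $\eu$ vanishes on $\Rel_1$ in every such action, for then Proposition \ref{line} applies to the lifted action. Suppose that there is no such set. Then there are an element $r\in\Rel_1$ and actions $\rho_n$ of $\F$ on $S^1$, all killing $\Rel_1$, such that $\eu_{\rho_n}(r)\neq0$ and each element of $\Rel$ is killed by $\rho_n$ for large $n$.

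Let $\omega_n:\F^2\to\{0,1\}$ be the Euler cocycle of $\rho_n$, defined using the lifts that send $0$ into $[0,1)$. After passing to a subsequence, $\omega_n$ converges pointwise to a cocycle $\omega$, which descends to $G_\infty=\F/\langle\!\langle\Rel\rangle\!\rangle$. By a theorem of Ghys \cite{Gh1}, a $\{0,1\}$-valued cocycle on a countable group represents the bounded Euler class of an action on $S^1$. Let $\rho$ be such an action of $G_\infty$.

Write $r=x_1\cdots x_k$ as a word in the basis of $\F$ and its inverses. Multiplying the lifts gives
\[\eu_{\rho_n}(r)=\sum_{i=1}^{k-1}\omega_n(x_1\cdots x_i,x_{i+1})-\sum_{i\,:\,x_i\text{ an inverse letter}}\omega_n(x_i,x_i^{-1}).\]
Since $r\in[\F,\F]$, this expression vanishes on normalized coboundaries of $G_\infty$. So its value on $\omega$ is $\eu_\rho(r)$. It follows that $\eu_\rho(r)=\eu_{\rho_n}(r)\neq0$ for large $n$, contrary to Lemma \ref{limit}.
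\end{proof}

\section{Prescribing the semiconjugacy classes}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main1}]
Suppose first that $Q$ has a nontrivial left-orderable quotient $P$ for which there is a witness set $W$. Fix a set of defining relators of $Q$, finite if $Q$ is finitely presented. For $a\in W$ write $u=u_a^{+-}$, and for $b\in N$ let $v_b$ be the pattern $bf_a^mtg_a^{-m}$. Let $\Rel_3$ consist of the elements
\[r(tu,u),\qquad r(u,tu),\qquad r(v_b,u),\qquad r(u,v_b).\]
Here $a$ runs over $W$, and $b$ runs over the letters of $S$, the defining relators of $Q$, and the conjugates of $f_a$ and $g_a$ by the elements of $X\cup X^{-1}$. Put
\[G=\F/\langle\!\langle\Rel_2\cup\Rel_3\rangle\!\rangle,\]
and let $K$ be the kernel of $G\to Q$.

Fix $a\in W$ and consider the image of $K_a$ in $G$, which lies in $K$. By the first two relators it contains $t$ and $\overline t$. By the others it contains $b$ and $\overline b$ for every $b$ in the list. It is therefore normalized by $X$, and it contains the generators outside $X$ and the defining relators of $Q$. So it equals $K$, for every $a\in W$. In particular $K$ is finitely generated, and it is invisible on $\R$ and $S^1$ by Propositions \ref{line} and \ref{circle}. The remaining assertions follow from Lemma \ref{invisible} and Theorem \ref{amalgam}.

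If $Q$ has finite abelianization, let $P$ be its image in a nontrivial action on $\R$. Then Lemma \ref{witness}(2) provides a witness set, and we are done.

Otherwise there is a surjection $\chi:Q\to\Z$. Let $A\in\mathrm{SL}(2,\Z)$ have order $6$, so that $A^3=-\mathrm{id}$ and $\det(A-\mathrm{id})=1$. Put $Q^*=\Z^2\rtimes Q$, where $q$ acts by $A^{\chi(q)}$. This group maps onto the left-orderable group $P=\Z^2\rtimes_A\Z$, and every element of $\Z^2$ is conjugate in $Q^*$ to its inverse. By Lemma \ref{witness}(1), the theorem holds for $Q^*$.

By Lemma \ref{invisible}(3), it remains to check that $\Z^2$ is invisible in $Q^*$. On $\R$, an element conjugate to its inverse has a fixed point. On $S^1$, the rotation number is an $A$-invariant homomorphism on $\Z^2=(A-\mathrm{id})\Z^2$, so it vanishes. In both cases the two generators of $\Z^2$ have fixed points, and hence a common one.
\end{proof}

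For Theorem \ref{main2} we need one finitely presented group that acts on the line and has only the trivial class of actions on the circle. We obtain it by making the amalgam of Fournier-Facio, Lodha and Zaremsky symmetric. The idea of playing a rational rotation number against an irrational one is theirs; rotation numbers forced by relations were studied earlier by Calegari \cite{Ca}.

Let $\Theta\leq\mathrm{Homeo}_+(\R)$ be the group of all lifts of elements of the commutator subgroup of the golden ratio Thompson group of the circle. We quote the following facts from \cite[Section 3]{FLZ}.
\begin{enumerate}
\item[(i)] $\Theta$ is finitely presented and contains the translations by $1$ and $\sqrt5-1$.
\item[(ii)] Every fixed-point-free action of $\Theta$ on $\R$ is semiconjugate to the standard one, up to orientation. In particular, the central translation by $1$ acts without fixed points.
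\item[(iii)] In a fixed-point-free action of $\Theta$ on $S^1$, an element has rational rotation number if and only if it does so in the standard action on $\R/\Z$.
\end{enumerate}

\begin{lemma}\label{seed}
There is a finitely presented group $M$ that acts nontrivially on $\R$ and has a fixed point in every action on $S^1$.
\end{lemma}
\begin{proof}
Let $\lambda=\sqrt5+2$, so that $\lambda^{-1}=\sqrt5-2$. By (i), $\Theta$ contains the translations by $\lambda$ and $\lambda^{-1}$. Let $\Theta_1=\Theta$, and let $\Theta_2$ be its conjugate by $x\mapsto\lambda x$. Both groups contain the translations $z_1$ by $1$ and $z_2$ by $\lambda$, and $z_i$ is the central translation of $\Theta_i$. The group
\[M=\Theta_1*_{\langle z_1,z_2\rangle}\Theta_2\]
is finitely presented and acts nontrivially on $\R$.

Let $M$ act on $S^1$. If $\Theta_1$ has no fixed point, then $\rot(z_2)$ is irrational by (iii). Then $\Theta_2$ has no fixed point either, and (iii) says that $\rot(z_2)$ is rational. So $\Theta_1$ has a fixed point, and by symmetry so does $\Theta_2$. Applying (ii) on each complementary interval of $\Fix(\Theta_i)$ gives $\Fix(z_i)=\Fix(\Theta_i)$. The commuting elements $z_1$ and $z_2$ have a common fixed point, and it is fixed by $M$.
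\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Apply Theorem \ref{main1} to $Q\times M$, and compose with the projection to $Q$. The kernel is finitely generated, and it is invisible on $S^1$ by Lemmas \ref{seed} and \ref{invisible}(3). Thus $\X(G)\cong\X(Q)$. Since $G$ is left-orderable, $\X(G)$ is its space of semiconjugacy classes of circular orderings.
\end{proof}

We will use the following observation twice. If a group acts on $\R$ without a fixed point and commutes with the integer translations, then some element has translation number $\theta\neq0$. Indeed, otherwise every element moves $0$ by less than $1$, and the supremum of the orbit of $0$ is fixed. This element has rotation number $\theta/k$ in the induced action on $\R/k\Z$.

\begin{proof}[Proof of Corollary \ref{examples}]
For (2), apply Theorem \ref{main2} to $Q=\Z/n\Z$, for which $\X(Q)$ has $n$ points. Since $\X(G)$ is finite, the observation shows that $G$ is a monster.

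For (1), take $n=1$. Then $G$ has no nontrivial action by rotations, so it is perfect. In a nontrivial $C^1$ action on $S^1$, the group of germs at a boundary point of $\Fix(G)$ would surject onto $\Z$ by Thurston's stability theorem \cite{Th}, which is impossible.

For (3), apply Theorem \ref{main1} to $Q=\Theta$, and use (iii) with the translation by $\sqrt5-1$. For (4), apply it to $Q=\Z$.
\end{proof}

\section{Limits of genuine circular orderings}\label{genuine}

For $c\in\CO(G)$, let $\widetilde G_c$ be the associated left-ordered central extension \cite[Section 4]{BC}. It is the set $G\times\Z$ with the product $(g,i)(h,j)=(gh,i+j+\omega_c(g,h))$, where $\omega_c(g,h)\in\{0,1\}$ is determined by $g$, $h$ and $c(1,g,gh)$. A nontrivial element $(g,i)$ is positive when $i\geq0$. We write $c_<$ for the circular ordering defined by a left-ordering $<$. The map
\[\psi:G\to\widetilde G_{c_<},\qquad \psi(g)=\begin{cases}(g,0)&\text{if } g\geq1,\\(g,-1)&\text{if }g<1,\end{cases}\]
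is a homomorphism.

\begin{proof}[Proof of Theorem \ref{main3}\textup{(1)}]
The first half of the argument is essentially that of \cite[Section 6]{BC}. Let $<$ be periodic, with an action and a point $x$ as in the definition. Let $c_k$ be given by Construction \ref{lex}, applied to the action on $\R/k\Z$, the image of $x$, and the restriction of $<$ to its stabilizer. On any finite subset of $G$, the orderings $c_k$ and $c_<$ agree for large $k$. By the observation in Section \ref{proofs}, $c_k$ is genuine for large $k$. So $c_<\in\overline{\CO_g(G)}$.

Conversely, suppose that genuine orderings $c_n$ converge to $c_<$. Fix a finite presentation of $G$, and regard the images of the generators under $\psi$ as elements of $\widetilde G_{c_n}$. Evaluating a given word on these elements uses only finitely many values of $c_n$. So for large $n$ the result is the same as in $\widetilde G_{c_<}$. Applying this to the finitely many relators, we obtain for large $n$ a homomorphic section $\psi_n:G\to\widetilde G_{c_n}$. Applying it to a word for $g$, we find that $\psi_n(g)=\psi(g)$ for large $n$. The left-orderings $<_n$ pulled back by $\psi_n$ therefore converge to $<$.

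The dynamical realization of $c_n$ lifts to an action of $\widetilde G_{c_n}$ on $\R$ that commutes with the integer translations and has an increasing orbit map. Compose this action with $\psi_n$. A fixed point of the resulting action of $G$ would project to a fixed point on $S^1$, which is impossible since $c_n$ is genuine. So $<_n$ is periodic.
\end{proof}

For the second part we use the groups $T(\varphi)$ of Matte Bon and Triestino \cite{MT}. If $(\Sigma,\varphi)$ is a subshift, then $T(\varphi)$ is a group of homeomorphisms of its suspension. Its elements move points along the flow by a bounded time. In small flow charts they have the form $(x,s)\mapsto(x,f(s))$, with $f$ dyadic piecewise linear. The group $T(\varphi)$ is finitely generated, and it is a monster if $\Sigma$ is infinite and minimal \cite[Section 1]{MT}. It is generated by the elements that are supported in a single chart and have the above form there \cite[Proposition 4.4]{MT}.

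\begin{proof}[Proof of Theorem \ref{main3}\textup{(2)}]
Let $\Sigma_0$ be an infinite minimal subshift. For each $n$, there is a periodic orbit $O_n$ of the full shift all of whose words of length $n$ occur in $\Sigma_0$. To find one, take a sequence in $\Sigma_0$ and repeat the segment between two occurrences of the same word of length $n$. Every neighbourhood of $\Sigma_0$ contains all but finitely many $O_n$, and $|O_n|\to\infty$. So $\Sigma=\Sigma_0\cup\bigcup_nO_n$ is a subshift. Its suspension is the union of the suspension $Y_0$ of $\Sigma_0$ and of isolated circles $Y_n$ of length $|O_n|$. Let $Q=T(\varphi)$ be the group associated with $\Sigma$, and let $Q_0$ be the group associated with $\Sigma_0$.

Every chart of $Y_0$ extends to a chart of the whole suspension, so restriction maps $Q$ onto $Q_0$. By its local form, an element of the kernel is the identity near $Y_0$, and so is supported on finitely many circles $Y_n$. The kernel is thus a direct sum of copies of Thompson's group $T$, and is generated by torsion elements. Hence every action of $Q$ on $\R$ factors through the monster $Q_0$.

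Apply Theorem \ref{main1} to $Q$, and let $G$ and $K$ be the resulting groups. Suppose that $G$ acts on $\R$ and commutes with the integer translations. The action of $Q$ constructed in Lemma \ref{invisible}(2) also commutes with them, so it has a fixed point. By Lemma \ref{invisible}(1) it has one in $\Fix(K)$, and this point is fixed by $G$. So $G$ is a monster.

The action of $Q$ on $Y_n$ has no fixed point. After rescaling $Y_n$ to length $1$, each element of $Q$ has a lift that moves points by $O(1/|O_n|)$. The classes of these actions are therefore nontrivial and converge to the trivial class in $\X(Q)\cong\X(G)$. Represent them by circular orderings $c_n$ of $G$. These are genuine, and by compactness they have an accumulation point. It maps to the trivial class, so it lies in $\LO(G)$.
\end{proof}

Our presentations have many more relators than generators, so the method does not reach closed $3$-manifold groups. The following question remains open as far as we know.

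\begin{question}
Is the fundamental group of some closed $3$-manifold a left-orderable monster?
\end{question}

\begin{thebibliography}{HLNR}

\bibitem[ADS]{ADS} Y. Antol\'in, W. Dicks and Z. \v{S}uni\'c, \textit{Left relatively convex subgroups}, in: Topological Methods in Group Theory, London Math. Soc. Lecture Note Ser. 451, Cambridge Univ. Press, 2018.

\bibitem[BC]{BC} I. Ba and A. Clay, \textit{The space of circular orderings and semiconjugacy}, arXiv:2010.13176.

\bibitem[BS]{BS} H. Baik and E. Samperton, \textit{Spaces of invariant circular orders of groups}, Groups Geom. Dyn. 12 (2018), 721--763.

\bibitem[BF]{BF} M. Bestvina and M. Feighn, \textit{A combination theorem for negatively curved groups}, J. Differential Geom. 35 (1992), 85--101; addendum and correction, 43 (1996), 783--788.

\bibitem[Ca]{Ca} D. Calegari, \textit{Dynamical forcing of circular groups}, Trans. Amer. Math. Soc. 358 (2006), 3473--3491.

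\bibitem[DNR]{DNR} B. Deroin, A. Navas and C. Rivas, \textit{Groups, orders, and dynamics}, arXiv:1408.5805.

\bibitem[FLZ]{FLZ} F. Fournier-Facio, Y. Lodha and M. C. B. Zaremsky, \textit{Finitely presented left orderable monsters}, Ergodic Theory Dynam. Systems 44 (2024), 1367--1378.

\bibitem[Gh1]{Gh1} \'E. Ghys, \textit{Groupes d'hom\'eomorphismes du cercle et cohomologie born\'ee}, Contemp. Math. 58, III (1987), 81--106.

\bibitem[Gh2]{Gh2} \'E. Ghys, \textit{Groups acting on the circle}, Enseign. Math. 47 (2001), 329--407.

\bibitem[HLNR]{HLNR} J. Hyde, Y. Lodha, A. Navas and C. Rivas, \textit{Uniformly perfect finitely generated simple left orderable groups}, Ergodic Theory Dynam. Systems 41 (2021), 534--552.

\bibitem[KM]{KM} O. Kharlampovich and A. Myasnikov, \textit{Hyperbolic groups and free constructions}, Trans. Amer. Math. Soc. 350 (1998), 571--613.

\bibitem[Mar]{Mar} G. Margulis, \textit{Free subgroups of the homeomorphism group of the circle}, C. R. Acad. Sci. Paris S\'er. I Math. 331 (2000), 669--674.

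\bibitem[Mat]{Mat} S. Matsumoto, \textit{Numerical invariants for semiconjugacy of homeomorphisms of the circle}, Proc. Amer. Math. Soc. 98 (1986), 163--168.

\bibitem[MT]{MT} N. Matte Bon and M. Triestino, \textit{Groups of piecewise linear homeomorphisms of flows}, Compos. Math. 156 (2020), 1595--1622.

\bibitem[Na]{Na} A. Navas, \textit{Group actions on 1-manifolds: a list of very concrete open questions}, Proc. Int. Congr. Math., Rio de Janeiro, 2018; arXiv:1712.06462.

\bibitem[Ri]{Ri} E. Rips, \textit{Subgroups of small cancellation groups}, Bull. London Math. Soc. 14 (1982), 45--47.

\bibitem[St]{St} M. Steenbock, \textit{Subgroups and diversity of left-orderable small cancellation groups}, arXiv:2312.12120.

\bibitem[Th]{Th} W. Thurston, \textit{A generalization of the Reeb stability theorem}, Topology 13 (1974), 347--352.

\bibitem[Wi1]{Wi1} D. T. Wise, \textit{A residually finite version of Rips's construction}, Bull. London Math. Soc. 35 (2003), 23--29.

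\bibitem[Wi2]{Wi2} D. T. Wise, \textit{The structure of groups with a quasiconvex hierarchy}, Ann. of Math. Stud. 209, Princeton Univ. Press, 2021.

\end{thebibliography}

\end{document}
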